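\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\title{\bf A short proof of Karpov's bound on the number of edges of an almost planar bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand*{\proofname}{\bf Proof}

\centerline{\sc Abstract}
Karpov proved that the largest number of edges of an almost planar (that is, 1-planar) bipartite graph on $v\ge 4$ vertices equals $3v-8$ if $v$ is even and $v\ne 6$, and equals $3v-9$ otherwise. We give a short self-contained proof. One application of Euler's formula and one local observation show that such a graph with parts of sizes $v_1$ and $v_2$ has at most $3v-8-\frac13|v_1-v_2|$ edges, which settles even and odd $v$ together. All extremal examples come from a single family of graphs on the residues modulo an even number.

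The same inequality also shows at once that $K_{3,7}$ and $K_{4,5}$ are not almost planar.

\section{\bf Introduction}

Graphs in this paper are finite and, except for one auxiliary multigraph, have neither loops nor multiple edges. For a graph $G$ we write $v(G)$ and $e(G)$ for the numbers of its vertices and edges, $d_G(w)$ for the degree of a vertex $w$, and $\delta(G)$ for the minimum degree.

\begin{defin}
A graph is {\it almost planar}, or {\it $1$-planar}, if it has a drawing in the plane in which no edge crosses two or more other edges.
\end{defin}

As always, an edge of a drawing passes through no vertex other than its ends. Edges have finitely many common inner points, and each of them is a proper crossing of exactly two arcs.

An almost planar graph on $v\ge 3$ vertices has at most $4v-8$ edges (see~\cite{PT}). The exact bound for bipartite graphs was found by Karpov~\cite{K}. His proof passes to a maximal graph with a specially chosen drawing and cuts it along separating curves. To treat odd $v$, it decomposes the graphs with $3v-8$ edges into strips and rings, and then goes through the places where a vertex of degree~3 might be inserted.

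Later, Bekos et al.~\cite{B} derived the bound $3v-6$ for all triangle-free almost planar graphs from the density formula of~\cite{DF}. Zhang, Huang and Dong~\cite{ZHD} lowered it to $3v-8$ by a structural analysis that excludes $3v-6$ and $3v-7$ edges. This gives a second proof of the bound $3v-8$ for bipartite graphs, but their theorem does not contain the bound $3v-9$ for odd $v$. Bounds in terms of the sizes $2\le v_1\le v_2$ of the two parts were studied by Czap, Przyby{\l}o and \v{S}krabu\v{l}\'akov\'a~\cite{CPS}, and by Huang, Ouyang and Dong~\cite{HOD}, who proved the bound $2v+4v_1-12$.

Our aim is a short proof of the whole of Karpov's theorem.

\begin{thm}[Karpov~\cite{K}]
\label{main}
For $v\ge 4$, the largest number $\beta(v)$ of edges of a bipartite almost planar graph with $v$ vertices is $3v-8$ if $v$ is even and $v\ne 6$, and is $3v-9$ if $v$ is odd or $v=6$.
\end{thm}

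The upper bound will follow from a stronger inequality, which we have not met in the literature.

\begin{thm}
\label{ineq}
Let an almost planar graph $G$ with $v(G)\ge 4$ be properly colored with colors $1$ and $2$, and let $v_i$ be the number of vertices of color $i$. Then
\begin{equation}
\label{e1}
3e(G)\le 10v_1+8v_2-24 .
\end{equation}
Since the colors may be exchanged, this means that $e(G)\le 3v(G)-8-\frac13|v_1-v_2|$.
\end{thm}

We keep two ideas of~\cite{K}: a crossing offers two places for uncrossed edges, and an uncrossed edge serves at most two crossed edges at each of its ends. (The latter count also appears in~\cite{B}.) Our use of Euler's formula is of the same standard kind as in~\cite{DF} and~\cite{ZHD}. What shortens the proof is that the missing uncrossed edges are counted without being drawn, that vertices of degree~3 are paid for by long faces, and that the count is made in each color separately. No maximal graphs, separating curves or descriptions of extremal drawings are needed.

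\section{\bf Drawing of a graph}

We begin with the usual normalization of a drawing.

\begin{lem}
\label{draw}
An almost planar graph has a drawing in which every edge contains at most one crossing, and the two edges through any crossing have four distinct ends.
\end{lem}

\begin{proof}
Among the drawings in which no edge crosses two or more other edges, take one with the fewest crossings. No edge crosses itself, since we could cut out the loop. Suppose that two edges cross at $z$ and have another common point $z'$, which is a crossing or a common end. They cross no third edge. Exchange their arcs between $z$ and $z'$. The crossing at $z$ becomes a touching, and a small shift removes it (we do the same at $z'$ if it was a crossing). This contradicts the choice of the drawing.
\end{proof}

{\sf From now on $G$ is an almost planar graph, properly colored with colors $1$ and $2$ and drawn as in Lemma~\ref{draw}.}

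An edge of $G$ is {\it simple} if it contains no crossing. Let $p$ be the number of simple edges and $t$ the number of crossings, so that $e(G)=p+2t$. Turning every crossing into an uncolored vertex of degree~4, we obtain a plane graph $P$ without loops or multiple edges, with
$$v(P)=v(G)+t,\qquad e(P)=e(G)+2t .$$
No two crossings are adjacent in $P$.

\begin{defin}
Let $zu$ and $zw$ be consecutive edges of $P$ around a crossing $z$. They are the {\it sides} of the {\it angle} $uzw$, and $u,w$ are its {\it ends}. The angle is {\it mixed} if its ends have different colors. A mixed angle is {\it closed} if it is an angle of a triangular face of $P$, and {\it open} otherwise.
\end{defin}

Opposite neighbors of a crossing have different colors, so the colors around it are $1,1,2,2$ in cyclic order. Hence {\it a crossing has exactly two mixed angles, and each edge of $P$ at this crossing is a side of exactly one of them.}

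\section{\bf Proof of the bound}

We prove Theorem~\ref{ineq} by induction on $v(G)$. If $v(G)=4$, then $e(G)\le v_1(4-v_1)$, and~(\ref{e1}) follows from $3v_1(4-v_1)\le 2v_1+8$, which holds for every integer $v_1$.

Let $v(G)\ge 5$. Deleting a vertex of degree at most~2 lowers the left side of~(\ref{e1}) by at most~6 and the right side by at least~8. So if $G$ has such a vertex, we are done by induction. If $\delta(G)\ge 3$ and $G$ is disconnected, then each component has at least four vertices, and we add up the inequalities for the components.

{\sf Thus we may assume that $G$ is connected and $\delta(G)\ge 3$.} Then each face $D$ of $P$ is bounded by one closed walk, whose length $|D|$ is at least~3.

\subsection{Simple edges and open angles}

Let $L$ be the multigraph on the vertices of $G$ that consists of all simple edges and of one new edge $uw$ for each open angle $uzw$. Every edge of $L$ joins vertices of different colors. Put
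$$s=\sum_{D:\ |D|\ge 5}(|D|-4),$$
where $D$ runs over the faces of $P$.

\begin{lem}
\label{euler}
$e(G)+e(L)+s=4v(G)-8$.
\end{lem}

\begin{proof}
Let $f_3$ be the number of triangular faces of $P$. Such a face has a crossing among its vertices, because $G$ is bipartite, and only one, because crossings are not adjacent. The side opposite to this crossing is a simple edge, so the angle at the crossing is mixed. Thus exactly $f_3$ of the $2t$ mixed angles are closed, and
$$e(L)=p+2t-f_3=e(G)-f_3 .$$
By Euler's formula $P$ has $e(P)-v(P)+2$ faces, and their lengths add up to $2e(P)$. Therefore
$$s-f_3=\sum_D(|D|-4)=4v(P)-2e(P)-8=4v(G)-2e(G)-8 .$$
Substituting $f_3=e(G)-e(L)$ gives the lemma.
\end{proof}

\subsection{Vertices of small degree in $L$}

Call a vertex $w$ {\it poor} if $d_L(w)\le 1$.

\begin{lem}
\label{poor}
Every poor vertex has degree exactly $1$ in $L$, and there are at most $\frac32 s$ poor vertices.
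\end{lem}

\begin{proof}
Let a poor vertex $w$ be an end of $a$ simple edges and of $b$ open angles, so that $a+b=d_L(w)\le 1$. Each crossed edge of $G$ at $w$ begins with a side of exactly one mixed angle, and different edges give different angles. Exactly $b$ of these angles are open. Each of the others lies in its own triangular face, and this face borders a simple edge at $w$. An edge borders at most two faces, so at most $2a$ of the angles are closed. Hence
$$3\le d_G(w)\le a+b+2a .$$
This forces $a=1$, $b=0$ and equality throughout. So $d_L(w)=1$, $d_G(w)=3$, and the simple edge $wu$ lies between two triangular faces $wzu$ and $wz'u$, where $z\ne z'$ are crossings (see Figure~\ref{fig}).

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.95,
  one/.style={circle,draw,fill=black,inner sep=2pt},
  two/.style={circle,draw,fill=white,inner sep=2pt}]
\fill[black!12] (0,0)--(-1.5,0.5)--(0,2)--(1.5,0.5)--cycle;
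\draw[very thick] (0,0)--(0,2);
\draw (-3,-1)--(0,2)--(3,-1);
\draw (-3,1)--(0,0)--(3,1);
\node[one,label=below:$w$] at (0,0) {};
\node[two,label=above:$u$] at (0,2) {};
\node[one,label=left:$y$] at (-3,-1) {};
\node[one,label=right:$y'$] at (3,-1) {};
\node[two] at (-3,1) {};
\node[two] at (3,1) {};
\node at (-1.6,0.9) {$z$};
\node at (1.65,0.95) {$z'$};
\node at (0,-1.1) {$D$};
\end{tikzpicture}
\caption{A poor vertex $w$. The two triangular faces are shaded.}
\label{fig}
\end{figure}

Let $uy$ and $uy'$ be the edges of $G$ that pass through $z$ and $z'$. An edge has at most one crossing, so these edges are different and $y\ne y'$. The vertices $y$ and $y'$ have the same color, so they are not adjacent in $P$. Around $z$ the edge $zw$ lies between $zu$ and $zy$, and similarly around $z'$. Hence the boundary walk of the face $D$ that contains the third angle at $w$ includes the segment $y\,z\,w\,z'\,y'$. Its ends are distinct and nonadjacent, so $|D|\ge 6$. Assign $w$ to $D$.

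Each vertex assigned to a face $D$ is followed by a crossing on the boundary walk of $D$. So at most $\frac12|D|$ vertices are assigned to $D$, and $\frac12|D|\le\frac32(|D|-4)$ for $|D|\ge 6$. It remains to sum over the faces.
\end{proof}

\subsection{Conclusion of the proof}

Let $k_i$ be the number of poor vertices of color $i$. Summing the degrees in $L$ over the vertices of color $i$ gives $e(L)\ge 2v_i-k_i$. Take this inequality once for $i=1$ and twice for $i=2$. Since $k_1+2k_2\le 2(k_1+k_2)\le 3s$ by Lemma~\ref{poor}, we get
$$3e(L)\ge 2v_1+4v_2-3s .$$
Now Lemma~\ref{euler} yields
$$3e(G)=12(v_1+v_2)-24-3e(L)-3s\le 10v_1+8v_2-24 ,$$
and Theorem~\ref{ineq} is proved.

In particular, $\beta(v)\le 3v-8$. If $v$ is odd, then $v_1\ne v_2$, so the inequality is strict and $\beta(v)\le 3v-9$. If $v=6$, then $e(G)\le v_1v_2\le 9=3\cdot 6-9$. These are all the upper bounds of Theorem~\ref{main}.

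\begin{rem}
The same argument reproves the bound $3v-8$ of~\cite{ZHD} for triangle-free graphs. In such a graph two neighboring angles at a crossing cannot both belong to triangular faces. So at each crossing we may declare as mixed two opposite angles that include all its angles in triangular faces. Lemmas~\ref{euler} and~\ref{poor} remain true: $y$ and $y'$ are now nonadjacent because both are adjacent to $u$. Summing all degrees in $L$ gives $2e(L)\ge 2v(G)-\frac32s$, whence $e(G)\le 3v(G)-8$. The reduction to connected graphs with $\delta(G)\ge3$ is as above, starting from $e(G)\le 4$ for $v(G)=4$.
\end{rem}

\section{\bf Extremal examples}

Like the examples in~\cite{K} that are glued from two strips, ours consist of a cycle with a crossed ladder on each side. Describing them by residues covers all even orders at once.

Let $v=2m\ge 8$. The vertices of the graph $H_v$ are the residues modulo $v$. Its edges are those of the cycle $C=0,1,\dots,v-1$ and all pairs $\{x,y\}$ with
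$$x+y\equiv 1,\ 3,\ 5\ \text{ or }\ 7 \pmod v .$$
Every edge joins an even residue to an odd one, so $H_v$ is bipartite. For odd $r$, the pairs with sum $r$ form a perfect matching. Exactly two of them are edges of $C$, because $2x+1\equiv r$ has two solutions. The other $m-2$ pairs form a set $M_r$ of chords of $C$. As $v\ge 8$, the sets $M_1,M_3,M_5,M_7$ are disjoint, and
$$e(H_v)=v+4(m-2)=3v-8 .$$

Draw $C$ as a circle, and draw the chords of $M_1$ and $M_3$ as segments inside it. The ends of these chords are the ends of the intervals
$$I_j=[-j,\ j+1]\quad\text{and}\quad J_j=[1-j,\ j+2],\qquad 1\le j\le m-2,$$
respectively. All these intervals lie in $[2-m,m]$, where different integers are different residues, so chords given by nested intervals do not cross. The intervals $I_j$ are nested, and so are the intervals $J_j$. Moreover, $J_i\subset I_j$ for $i<j$ and $J_i\supset I_j$ for $i>j$. So the only possible crossings are between the two chords with the same index $j$.

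The rotation $x\mapsto x+2$ takes $M_1,M_3$ to $M_5,M_7$. Hence $M_5$ and $M_7$ can be drawn in the same way in a second disc. Gluing the two discs along $C$ gives a drawing on the sphere, and thus in the plane, with at most one crossing on each edge. So $H_v$ is almost planar, and $\beta(v)=3v-8$ for even $v\ge 8$.

The vertex $1$ of $H_v$ has exactly four neighbors: $0,2,4,6$. Deleting it leaves $v-1$ vertices and $3(v-1)-9$ edges, which settles all odd orders from~7 on. Finally, $H_8=K_{4,4}$ contains $K_{2,2}$, $K_{2,3}$ and $K_{3,3}$. These graphs have $4$, $6$ and $9$ edges, as required for the orders $4$, $5$ and $6$. This completes the proof of Theorem~\ref{main}.

\section{\bf On complete bipartite graphs}

Theorem~\ref{ineq} also recovers the known list of almost planar complete bipartite graphs (\cite{CH},~\cite{K}), with no estimates of crossing numbers. For $K_{3,7}$ and $K_{4,5}$ inequality~(\ref{e1}) would read $63\le 62$ and $60\le 56$, so neither graph is almost planar.

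For $K_{3,6}$ it is an equality, and this graph is almost planar. Indeed, take an equilateral triangle $a_1a_2a_3$, let $b_i$ be the midpoint between $a_i$ and the center, and draw all segments $a_ib_j$. The only crossings are those of the diagonals of the three trapezoids $a_ia_jb_jb_i$. Gluing two copies of this triangle along the boundary gives the required drawing of $K_{3,6}$.

The graphs $K_{1,n}$ and $K_{2,n}$ are planar, and $K_{4,4}=H_8$. Therefore $K_{m,n}$ with $m\le n$ is almost planar exactly when $m\le 2$, or $m=3$ and $n\le 6$, or $m=n=4$.

\begin{thebibliography}{9}

\bibitem{B}
M.\,A.\,Bekos, P.\,Bose, A.\,B\"ungener, V.\,Dujmovi\'c, M.\,Hoffmann, M.\,Kaufmann, P.\,Morin, S.\,Odak, A.\,Weinberger.
{\it On $k$-planar graphs without short cycles.} arXiv:2408.16085 (2024).

\bibitem{CH}
J.\,Czap, D.\,Hud\'ak.
{\it $1$-planarity of complete multipartite graphs.} Discrete Appl. Math. {\bf 160} (2012), 505--512.

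\bibitem{CPS}
J.\,Czap, J.\,Przyby{\l}o, E.\,\v{S}krabu\v{l}\'akov\'a.
{\it On an extremal problem in the class of bipartite $1$-planar graphs.} Discuss. Math. Graph Theory {\bf 36} (2016), 141--151.

\bibitem{HOD}
Y.\,Huang, Z.\,Ouyang, F.\,Dong.
{\it On the sizes of bipartite $1$-planar graphs.} Electron. J. Combin. {\bf 28}(2) (2021), P2.22.

\bibitem{K}
D.\,V.\,Karpov.
{\it An upper bound on the number of edges in an almost planar bipartite graph.} J. Math. Sci. {\bf 196} (2014), 737--746; arXiv:1307.1013.

\bibitem{DF}
M.\,Kaufmann, B.\,Klemz, K.\,Knorr, M.\,M.\,Reddy, F.\,Schr\"oder, T.\,Ueckerdt.
{\it The density formula: one lemma to bound them all.} arXiv:2311.06193 (2023).

\bibitem{PT}
J.\,Pach, G.\,T\'oth.
{\it Graphs drawn with few crossings per edge.} Combinatorica {\bf 17} (1997), 427--439.

\bibitem{ZHD}
L.\,Zhang, Y.\,Huang, F.\,Dong.
{\it Extremal $1$-planar graphs without $k$-cliques.} arXiv:2604.21589 (2026).

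\end{thebibliography}

\end{document}
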